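\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dom}{\mathrm{dom}}

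\title[Minimax Inference for Noise Covariance Kernels]{Minimax Inference for Noise Covariance Kernels in Parabolic SPDEs from Noisy Space-Time Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{60H15, 62C20, 62G05, 62G10}
\keywords{Stochastic partial differential equations, noise covariance, measurement error, minimax rates, goodness-of-fit test, infill asymptotics}

\begin{document}

\begin{abstract}
We determine the minimax rates for estimating and for testing the noise covariance kernel of a linear parabolic stochastic partial differential equation (SPDE) from local averages observed with measurement error. The elliptic operator and its boundary conditions are unknown. It need not be self-adjoint, and the kernel need not be compatible with it. On regular grids the rates are sharp up to constants for every ratio of temporal resolution, spatial resolution and error level, including the error-free case. They are attained by a multilevel realized covariation that never estimates the operator, while the lower bounds hold even if the operator is known. In the parametric regime the estimator is asymptotically Gaussian, with a law that does not depend on the operator. This yields goodness-of-fit tests of exact asymptotic level. The estimation rate persists under random drift and stochastic volatility.
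\end{abstract}
\maketitle

\section{Introduction and preliminaries}
\subsection{Introduction}
When a parabolic SPDE is fitted to space-time data, the spatial covariance of its forcing has to be specified and checked. Such data are discrete and usually contain measurement error (see, e.g., \cite{SKS}). The coefficients of the equation are rarely known, and neither is its behaviour at the boundary. This article determines how much can be learned about the noise covariance under these circumstances.

On a bounded Lipschitz domain $\cD\subset\R^d$, consider
\begin{equation}\label{eq:spde}
\dd X_t+AX_t\dd t=\dd W_t,\qquad t\in[0,1],
\end{equation}
where $A$ is an unknown second-order elliptic operator and $W$ is a Wiener process in $H=L^2(\cD)$ with covariance $Q$. The loss is the Hilbert--Schmidt norm, which is the $L^2(\cD^2)$ norm for the kernel $q$ of $Q$.

Petersson and Schroers \cite{PS} showed that $Q$ can be estimated without knowing $A$. For error-free data with time step $\Delta$, the realized covariation converges at the rate $\Delta^{\min(\gamma,1)/2}$ if $A$ is self-adjoint, possibly after a change of weight, and $A^{\gamma/2}Q$ is Hilbert--Schmidt. For $\gamma\ge1$ they obtained a central limit theorem and goodness-of-fit tests. Their work leaves three issues open. First, their lower bound concerns one estimator, so the best possible accuracy is not known. Second, the condition on $\gamma$ involves the unknown operator. Under Dirichlet conditions it can fail for all $\gamma\ge1/2$ even if $q$ is smooth, and the bias is then at least of order $\Delta^{1/4}$ in simple examples. Third, measurement error can make the realized covariation diverge. They also conjectured that the theory extends to anisotropic advection-diffusion, nonlinear drift and stochastic volatility.

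We address these issues together. Suppose that averages over $N$ cells are observed at $n$ times, with independent errors of variance $\tau^2$. Our general rate is given in \eqref{eq:rate}. For illustration, take a regular grid, $d\ge2$, a fixed $\tau>0$, and the nonparametric class of kernels that are as regular as a Mat\'ern kernel of smoothness $\nu$. The minimax root mean square error is then of order
\[
n^{-\frac12}+N^{-\frac{4\nu+d}{2d}}+
\begin{cases}
(nN)^{-\frac14}, & \nu>d/2,\\
(nN)^{-\frac14}\log^{\frac12}(nN), & \nu=d/2,\\
(nN)^{-\frac{4\nu+d}{12\nu+6d}}, & \nu<d/2.
\end{cases}
\]
For $\tau=0$ the last term disappears, so the rate $n^{-1/2}$ is available under Dirichlet conditions too. The upper bound is uniform over elliptic operators with smooth coefficients and over their boundary conditions (Theorem \ref{thm:upper}). The lower bound holds for a known operator (Theorem \ref{thm:lower}). Hence not knowing $A$ costs nothing in the minimax rate.

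We also find the minimax separation rate for goodness-of-fit testing, which has no transition at $\nu=d/2$ (Theorem \ref{thm:test}). In the parametric regime we prove asymptotic normality and obtain a test of exact asymptotic level (Theorem \ref{thm:clt} and Corollary \ref{cor:exact}). Theorem \ref{thm:general} gives the estimation rate for all three kinds of dynamics named in the conjecture, under regularity conditions on drift and volatility.

The estimator rests on two observations. The first is that measurement error affects fine spatial scales more than coarse ones, so each scale should be averaged over its own time window. Long windows increase the bias caused by $A$. The second observation controls this bias: away from the boundary, the semigroup has a Taylor expansion in time on all smooth functions, whether or not they satisfy the boundary conditions. One temporal filter cancels the terms of this expansion for every $A$ at once. The kernel is then extrapolated across a thin boundary strip.

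Most high-frequency theory for SPDEs concerns scalar or finite-dimensional features of the noise; see \cite{BT,Chong,HT}. Operator-valued estimators based on a known semigroup are studied in \cite{BSV22,BSV24}, and a long-span version for local averages in \cite{KB}. Pasemann and Rei{\ss} \cite{PR24,PR25} derive optimal rates under measurement error, but for the coefficients of $A$ and with a known noise covariance. For finite-dimensional semimartingales with errors, the rate $n^{-1/4}$ is due to Gloter and Jacod \cite{GJ}, and the matrix efficiency bound to Bibinger, Hautsch, Malec and Rei{\ss} \cite{BHMR}. That bound involves $Q\otimes Q^{1/2}$. This explains our threshold, since a Mat\'ern covariance has $\mathrm{tr}\,Q^{1/2}<\infty$ exactly when $\nu>d/2$. We borrow pre-averaging from \cite{JLMPV}, noise-cancelling weights from \cite{Zhang,BHLS} and higher-order differences from \cite{IL}. The use of fewer effective samples on finer levels resembles multilevel Monte Carlo covariance estimation \cite{HHKS,Dolz}, and averaging with operator-valued kernels occurs in \cite{PR25}. The lower bounds use the methods of Assouad and Ingster \cite{Tsy,IS}. We are not aware of earlier minimax results for the kernel $q$ under measurement error.

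The scope has limits. We treat local averages, not point samples. In dimension one we exclude kernels rougher than Mat\'ern with $\nu=1/4$. The smoothness and the error level enter the tuning, and constants are not optimized.

Section \ref{sec:sampling} describes the data and Section \ref{sec:estimator} the estimator. Section \ref{sec:theory} contains the rates and the limit theory, and Section \ref{sec:tests} the tests. All proofs are in Appendix \ref{sec:proofs}.

\subsection{Preliminaries and notation}
We write $\|\cdot\|$ for the norm of $H$ and for operator norms, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $(f\otimes g)u=\langle g,u\rangle f$. The set of points of $\cD$ at distance greater than $\rho$ from $\partial\cD$ is $\cD_\rho$. The Sobolev spaces on $\cD$ are $H^r$, and $\cC^s=B^s_{\infty,\infty}(\cD)$ is the H\"older--Zygmund space. These spaces have a common bounded linear extension operator to $\R^d$ \cite{Rychkov}. By Parseval's identity, a linear operator $G$ on $H$ satisfies
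\begin{equation}\label{eq:hs}
\|G\|_2\le\|\eta\|\quad\text{if}\quad|Gf(x)|\le\eta(x)\|f\|\ \text{ for all }f\in H,\ x\in\cD.
\end{equation}

Throughout we fix $d\ge1$, $M\ge2\sqrt d$, $R>0$ and smoothness parameters
\[
d/2<\sigma\le s,\qquad s\ge1,\qquad\text{and put}\quad p=\lceil(s+1)^2\rceil.
\]
Unless stated otherwise, constants in $\lesssim$ and $\asymp$ depend only on $\cD,M,R,\sigma,s$.

\section{Sampling setting}\label{sec:sampling}
Let $\Delta=1/n$. Let $\cT_h$ be a partition of $\cD$ into measurable cells of diameter at most $h$, each of which contains a ball of radius $h/M$. There are $N\asymp h^{-d}$ cells. We observe
\begin{equation}\label{eq:data}
Y_{i,T}=\frac1{|T|}\int_TX_{i\Delta}(x)\dd x+\tau\xi_{i,T},\qquad i=0,\dots,n,\quad T\in\cT_h,
\end{equation}
where $\tau\ge0$ and the $\xi_{i,T}$ are independent standard normal variables, independent of the SPDE. For $\tau=0$ this is the local averaging scheme of \cite{PS}. Let $O$ be the orthogonal projection onto the cellwise constant functions, and set $Y_i=\sum_TY_{i,T}\ind_T=OX_{i\Delta}+\tau\xi_i$.

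The effective error level is
\[
\eps=\tau\sqrt{\Delta h^d}\asymp\tau/\sqrt{nN}.
\]
All statements assume that $\Delta+h+\eps$ is smaller than a suitable constant. No relation between the three quantities is imposed. For $e\in\{d,d/2\}$ define
\begin{equation}\label{eq:rate}
r_e=\sqrt{\Delta+\eps}+b_e,\qquad b_e=\Delta^{s/2}+h^s+\eps^{\frac{2s}{2s+e+2}}+\omega_e,
\end{equation}
where $\omega_e=0$ if $\eps=0$, and otherwise
\[
\omega_e=\begin{cases}0,&\sigma>e,\\ \sqrt{\eps\log(1/\eps)},&\sigma=e,\\ \eps^{\frac{s}{2s+e-\sigma}},&\sigma<e.\end{cases}
\]
We will show that $r_d$ is the rate of estimation and $r_{d/2}$ the rate of testing. Note that $\omega_{d/2}=0$.

\section{Multilevel realized covariations}\label{sec:estimator}
The construction depends on $e\in\{d,d/2\}$. We take $e=d$ except in Theorem \ref{thm:test}.

\subsection{Reconstruction in space}
Let $L$ be the largest integer with $2^{-L}\ge C_0b_e^{1/s}$, where $C_0\ge1$ is the constant of Lemma \ref{lem:space}. Put $\rho=2^{-\lceil2sL/(2s+1)\rceil}$. Then $2^{-Ls}\asymp b_e$, $\Delta\le4^{-L}$ and $C_0h\le2^{-L}\le\rho$.

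Consider the dyadic cubes of side $\rho$ that meet $\cD$. Call such a cube a \emph{boundary cube} if it is within distance $2\rho$ of $\partial\cD$. Subdivide all the others into dyadic cubes of side $2^{-L}$. To each cube $K$ of the resulting family we attach a ball $B_K$. For a cube obtained by subdivision, $B_K$ is the inscribed ball. For a boundary cube, $B_K\subset\cD_{c_1\rho}$ is a ball of radius $c_1\rho$ within distance $\rho$ of $K$. Such balls exist for some $c_1=c_1(\cD)\in(0,1)$, because $\cD$ is Lipschitz.

Let $\pi_Kf$ be the polynomial $P$ of degree less than $p$ that minimizes $\sum_{T\subset B_K}\|O(P-f)\|_{L^2(T)}^2$. Define $\Pi f=\pi_Kf$ on $K\cap\cD$.

Let $P_l$ be the orthogonal projection onto the functions that are polynomials of degree less than $p$ on each dyadic cube of side $2^{-l}$. Put $P_{-1}=0$ and $D_l=P_l-P_{l-1}$. The $D_l$ are mutually orthogonal projections of rank $\lesssim2^{ld}$.

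\begin{lemma}\label{lem:space}
If $C_0=C_0(\cD,p)$ is large enough, then $\Pi$ is well defined, $\Pi=\Pi O=P_L\Pi$, and
\begin{enumerate}[label=(\roman*)]
\item $\|\Pi f\|\lesssim\|f\|_{L^2(\cD_{c_1\rho})}$;
\item $\|D_l\Pi f\|\lesssim2^{-lr}\|f\|_{H^r}$ for $0\le r\le p$ and $0\le l\le L$;
\item $\|Q-\Pi Q\Pi^*\|_2\lesssim2^{-Ls}\|Q\|_{\cL(H,\cC^s)}$ for self-adjoint $Q$.
\end{enumerate}
\end{lemma}

\subsection{Filtering in time}
For a window $\delta=k\Delta$ with $k\in\mathbb N$, let
\[
\bar Y_m=\frac1k\sum_{i=0}^{k-1}Y_{mk+i},\qquad
Z_m=\delta^{-1/2}\sum_{j=0}^p(-1)^{p-j}\binom pj\Pi\bar Y_{m+j}.
\]
Let $U$ be the difference of two independent variables that are uniform on $\{0,1/k,\dots,(k-1)/k\}$. Define $c_1,\dots,c_{2p}$ by
\begin{equation}\label{eq:c}
\sum_{j=1}^{2p}c_j\,\E[P(j+U)]=-P'(0)\quad\text{for all polynomials $P$ of degree less than $2p$}.
\end{equation}
(These weights are unrelated to the geometric constant in $\cD_{c_1\rho}$.) Define $w_{-p},\dots,w_p$ by
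\begin{equation}\label{eq:w}
\sum_{j=1}^{2p}c_j(z^j+z^{-j})=(2-z-z^{-1})^p\sum_{|j|\le p}w_jz^j.
\end{equation}

\begin{lemma}\label{lem:time}
Equations \eqref{eq:c} and \eqref{eq:w} have unique solutions. They are bounded uniformly in $k$, and $w_{-j}=w_j$.
\end{lemma}

With $\cN_\delta=\{m\in\mathbb N:\delta^{-1/2}+p\le m\le\delta^{-1}-2p-1\}$, the filtered realized covariation is
\[
RC_\delta=\frac1{|\cN_\delta|}\sum_{m\in\cN_\delta}\sum_{|j|\le p}w_j\,Z_{m+j}\otimes Z_m .
\]

\subsection{The estimator}
For $0\le l\le L$, let $\delta_l$ be the largest number of the form $2^j\Delta$, $j\in\mathbb N_0$, with
\[
\delta_l\le\max\{\Delta,\min(\eps2^{l\sigma},4^{-L})\}.
\]
The \emph{multilevel realized covariation} is
\begin{equation}\label{eq:estimator}
\hQ=\sum_{l,l'=0}^LD_l\,RC_{\delta_{\max(l,l')}}\,D_{l'}.
\end{equation}
It uses no information about $A$. The window $\eps2^{l\sigma}$ balances signal and measurement error at level $l$, and the cap $4^{-L}$ controls the bias caused by $A$. Projecting $\hQ$ onto the positive semidefinite operators cannot increase its error.

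\section{Asymptotic Theory}\label{sec:theory}
\subsection{Regularity conditions}
The conditions on $A$ and on $Q$ are separate from each other.

\begin{assumption}\label{ass:A}
Let $\cA u=-\nabla\cdot(\mathbf a\nabla u)+\mathbf b\cdot\nabla u+\mathbf cu$.
\begin{enumerate}[label=(\Alph*)]
\item The coefficients are smooth in $\cD$, their derivatives of order at most $3p$ are bounded by $M$, and $y\cdot\mathbf a(x)y\ge|y|^2/M$.
\item $C_c^\infty(\cD)\subset\dom(A)$, and $Au=\cA u$ in distributions for all $u\in\dom(A)$.
\item $-A$ generates an analytic semigroup $S$ on $H$ with $\|S(t)\|+t\|AS(t)\|\le M$ for $0<t\le1$.
\item $X$ is the mild solution of \eqref{eq:spde}, and $\E\|X_0\|^4\le M$.
\end{enumerate}
\end{assumption}

Parts (B) and (C) hold, for large enough $M$, whenever $A$ is defined by the bilinear form of $\cA$ on a closed subspace between $H_0^1$ and $H^1$, with or without a bounded Robin term \cite{Ouhabaz}. This covers Dirichlet, Neumann, Robin, mixed and periodic conditions, with arbitrary advection.

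\begin{assumption}\label{ass:Q}
$Q$ belongs to the class $\cQ(R)$ of positive semidefinite operators with
\[
\|Q^{1/2}\|_{\cL(H,H^\sigma)}\le R\qquad\text{and}\qquad\|Q\|_{\cL(H,\cC^s)}\le R.
\]
\end{assumption}

The first bound makes $Q$ trace-class, since $\sigma>d/2$. Neither stationarity nor injectivity is required.

\begin{example}[Mat\'ern kernels]\label{ex:matern}
A Mat\'ern kernel of smoothness $\nu$ has spectral density of order $(1+|\xi|^2)^{-\sigma}$ with $\sigma=\nu+d/2$. Thus $Q^{1/2}(H)=H^\sigma$ \cite[Chapter 10]{Wendland}, and $Q$ maps $H$ into $H^{2\sigma}\hookrightarrow\cC^s$ for $s=2\sigma-d/2=2\nu+d/2$. The restriction $s\ge1$ is automatic for $d\ge2$, and it means $\nu\ge1/4$ for $d=1$. These values give the rates displayed in the introduction.
\end{example}

\begin{remark}[On the plain realized covariation]
Let $\cD=(0,1)$ and $q\equiv1$, let $A$ be the negative Dirichlet Laplacian, and let $X$ be stationary and fully observed in space. In the sine basis, with $\lambda_j=\pi^2j^2$, the $(j,1)$ entry of $\sum_i(X_{i\Delta}-X_{(i-1)\Delta})^{\otimes2}$ has mean
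\[
Q_{j1}\,\frac{2-\exp(-\lambda_j\Delta)-\exp(-\lambda_1\Delta)}{(\lambda_j+\lambda_1)\Delta}.
\]
This is at most $Q_{j1}/2$ if $\lambda_j\Delta\ge4$, and $Q_{j1}\asymp1/j$ for odd $j$. So the bias is at least of order $\Delta^{1/4}$. For the data \eqref{eq:data}, the errors add a bias of norm $\asymp\tau^2nN^{-1/2}$.
\end{remark}

\subsection{Convergence rates}
\begin{theorem}\label{thm:upper}
Under Assumptions \ref{ass:A} and \ref{ass:Q}, $\E\|\hQ-Q\|_2^2\lesssim r_d^2$.
\end{theorem}

For the lower bounds we fix the operator and reveal it to the statistician.

\begin{assumption}\label{ass:lower}
The operator $A$ satisfies Assumption \ref{ass:A} and is known, $X_0=0$, and $Q_0\in\cQ(R/2)$ is a fixed covariance with $Q_0^{1/2}(H)=H^\sigma$.
\end{assumption}

If $s\le2\sigma-d/2$, a small multiple of a Mat\'ern covariance can serve as $Q_0$. We put $\underline r_e=r_e$ in each of the following two cases:
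\begin{enumerate}[label=(\Roman*)]
\item $\cD=(0,1)^d$, $\cT_h$ is a regular grid of cubes, and $A$ is the negative Dirichlet Laplacian;
\item $s\ge\sigma+1$.
\end{enumerate}
In all other cases we put $\underline r_e=r_e-h^s$.

\begin{theorem}\label{thm:lower}
Under Assumption \ref{ass:lower}, every estimator $\widetilde Q$ based on \eqref{eq:data} satisfies
\[
\sup_{Q\in\cQ(R)}\E\|\widetilde Q-Q\|_2^2\gtrsim\underline r_d^2,
\]
with a constant that also depends on $Q_0$.
\end{theorem}

Thus every term of $r_d$ other than $h^s$ is necessary for each single operator, domain and partition. We do not claim this for $h^s$ outside (I) and (II). Case (I) suffices for the following conclusion.

\begin{corollary}
Let $s\le2\sigma-d/2$, and let $\cT_h$ be a regular grid on $(0,1)^d$. The minimax root mean square error over all $(A,X_0,Q)$ satisfying Assumptions \ref{ass:A} and \ref{ass:Q} is of exact order $r_d$.
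\end{corollary}

The same estimator applies to the mild solution of
\begin{equation}\label{eq:general}
\dd X_t+AX_t\dd t=F_t\dd t+B_t\dd\mathcal W_t,
\end{equation}
where $\mathcal W$ is a cylindrical Wiener process on $H$ and $F,B$ are predictable. They may depend on $X$, in which case the hypotheses below are a priori bounds on the solution.

\begin{theorem}\label{thm:general}
Let $A$ and $X_0$ be as in Assumption \ref{ass:A}, and let the errors be independent of $(X_0,F,B,\mathcal W)$. Suppose that for all $t,t'\in[0,1]$ we have $Q_t:=B_tB_t^*\in\cQ(R)$ and
\[
\E\|B_t-B_{t'}\|^2_{\cL(H,H^\sigma)}\le M|t-t'|,\qquad\E\|F_t\|_{H^{\sigma-d/2}}^4\le M.
\]
Then $\E\|\hQ-\int_0^1Q_t\dd t\|_2^2\lesssim r_d^2$.
\end{theorem}

\subsection{Asymptotic normality}
We return to \eqref{eq:spde}. Put $v=\Delta+\eps$. We call a sequence of designs \emph{parametric} if $v\to0$ and $b_d=o(\sqrt v)$. Two examples are
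\begin{itemize}
\item $\tau=0$, $s>1$ and $h^s=o(\sqrt\Delta)$;
\item $\sigma>d$, $s>1+d/2$ and $h^s=o(\sqrt v)$.
\end{itemize}
For Mat\'ern kernels, the smoothness conditions of the second example mean $\nu>d/2$. Let $\hQ^W$ be the statistic \eqref{eq:estimator} computed with $W$ in place of $X$ and with the same measurement errors. It involves neither $A$ nor $X_0$.

\begin{theorem}\label{thm:clt}
Along a parametric sequence of designs, the following claims hold.
\begin{enumerate}[label=(\Alph*)]
\item $\E\|\hQ-\hQ^W\|_2^2=o(v)$, uniformly under Assumptions \ref{ass:A} and \ref{ass:Q}.
\item For fixed $Q\in\cQ(R)$, the sequence $v^{-1/2}(\hQ-Q)$ is tight in the Hilbert--Schmidt norm. Its limit laws along subsequences are centred Gaussian and do not depend on $A$ or $X_0$. They are not concentrated at zero if $Q\ne0$.
\item If also $\eps=o(\Delta)$, then
\[
\Delta^{-1/2}(\hQ-Q)\overset{d}{\longrightarrow}N(0,\varsigma\Gamma),\qquad\Gamma G=Q(G+G^*)Q.
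\]
Here $\varsigma=\sum_j\tilde w_j^2$, where $\sum_j\tilde w_jz^j=(2-z-z^{-1})^{p-1}\sum_jw_jz^j$ for $k=1$.
\end{enumerate}
\end{theorem}

The operator $\Gamma$ is the limit covariance found in \cite{PS}. Up to the known factor $\varsigma$, part (C) extends their central limit theorem to non-self-adjoint operators and general boundary conditions.

\section{Goodness-of-fit tests for the noise covariance}\label{sec:tests}
Let $Q_0\in\cQ(R)$ and $\alpha\in(0,1)$. We test $H_0:Q=Q_0$ against $H_1:Q\neq Q_0$, with $A$ and $X_0$ as nuisance parameters.

\subsection{A test of exact asymptotic level}
Let $q_{1-\alpha}$ be the $(1-\alpha)$-quantile of $\|\hQ^W-Q_0\|_2$ under $Q=Q_0$. It can be simulated from a $Q_0$-Wiener process and independent errors, without solving an SPDE.

\begin{corollary}\label{cor:exact}
Let $Q_0\ne0$. Along a parametric sequence of designs, the test that rejects if $\|\hQ-Q_0\|_2>q_{1-\alpha}$ has rejection probability tending to $\alpha$ under $H_0$. Its power tends to one against alternatives in $\cQ(R)$ with $\|Q-Q_0\|_2/\sqrt v\to\infty$. Both limits are uniform under Assumption \ref{ass:A}.
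\end{corollary}

A parametric family of nonzero covariances in $\cQ(R)$ can be tested at asymptotic level at most $\alpha$ by rejecting it when each of its members is rejected.

\subsection{A minimax test}
Outside the parametric regime, departures smaller than the estimation error can be detected. Let $n_0=\lfloor n/2\rfloor$. Compute \eqref{eq:estimator} with $e=d/2$ once from $Y_0,\dots,Y_{n_0-1}$ and once from $Y_{n_0},\dots,Y_{2n_0-1}$, replacing $\delta^{-1}$ by $n_0\Delta/\delta$ in the upper limit of $\cN_\delta$. Call the results $\hQ_1$ and $\hQ_2$, and put
\[
\mathsf T=\langle\hQ_1-Q_0,\hQ_2-Q_0\rangle_2.
\]

\begin{theorem}\label{thm:test}
\leavevmode
\begin{enumerate}[label=(\Alph*)]
\item There are constants $C_\alpha,C_\alpha'$ such that, under Assumptions \ref{ass:A} and \ref{ass:Q}, the test that rejects if $\mathsf T>C_\alpha r_{d/2}^2$ has level at most $\alpha$, and has power at least $1-\alpha$ whenever $\|Q-Q_0\|_2\ge C'_\alpha r_{d/2}$.
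\item Under Assumption \ref{ass:lower} there is $c_\alpha>0$, depending also on $Q_0$, such that for every test of $H_0$ against $\{Q\in\cQ(R):\|Q-Q_0\|_2\ge c_\alpha\underline r_{d/2}\}$, the type I error and the maximal type II error sum to at least $1-\alpha$.
\end{enumerate}
\end{theorem}

On regular grids, the minimax separation rate is therefore
\[
r_{d/2}\asymp\sqrt\Delta+h^s+\sqrt\eps+\eps^{\frac{4s}{4s+d+4}}.
\]

\begin{thebibliography}{99}
\bibitem{BHLS} O.~E. Barndorff-Nielsen, P.~R. Hansen, A.~Lunde, and N.~Shephard. Designing realized kernels to measure the ex post variation of equity prices in the presence of noise. {\em Econometrica}, 76:1481--1536, 2008.
\bibitem{BSV22} F.~E. Benth, D.~Schroers, and A.~E.~D. Veraart. A weak law of large numbers for realised covariation in a Hilbert space setting. {\em Stoch. Proc. Applic.}, 145:241--268, 2022.
\bibitem{BSV24} F.~E. Benth, D.~Schroers, and A.~E.~D. Veraart. A feasible central limit theorem for realised covariation of SPDEs in the context of functional data. {\em Ann. Appl. Probab.}, 34, 2024.
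\bibitem{BHMR} M.~Bibinger, N.~Hautsch, P.~Malec, and M.~Rei{\ss}. Estimating the quadratic covariation matrix from noisy observations: local method of moments and efficiency. {\em Ann. Statist.}, 42:1312--1346, 2014.
\bibitem{BT} M.~Bibinger and M.~Trabs. Volatility estimation for stochastic PDEs using high-frequency observations. {\em Stoch. Proc. Applic.}, 130:3005--3052, 2020.
\bibitem{Chong} C.~Chong. High-frequency analysis of parabolic stochastic PDEs. {\em Ann. Statist.}, 48:1143--1167, 2020.
\bibitem{Dolz} J.~D\"olz. Data sparse multilevel covariance estimation in optimal complexity. arXiv:2301.11992, 2023.
\bibitem{GJ} A.~Gloter and J.~Jacod. Diffusions with measurement errors. I. Local asymptotic normality. {\em ESAIM Probab. Stat.}, 5:225--242, 2001.
\bibitem{HHKS} H.~Harbrecht, L.~Herrmann, K.~Kirchner, and C.~Schwab. Multilevel approximation of Gaussian random fields: covariance compression, estimation and spatial prediction. arXiv:2103.04424, 2021.
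\bibitem{HT} F.~Hildebrandt and M.~Trabs. Parameter estimation for SPDEs based on discrete observations in time and space. {\em Electron. J. Stat.}, 15:2716--2776, 2021.
\bibitem{IS} Yu.~I. Ingster and I.~A. Suslina. {\em Nonparametric Goodness-of-Fit Testing under Gaussian Models}. Springer, 2003.
\bibitem{IL} J.~Istas and G.~Lang. Quadratic variations and estimation of the local H\"older index of a Gaussian process. {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 33:407--436, 1997.
\bibitem{JLMPV} J.~Jacod, Y.~Li, P.~A. Mykland, M.~Podolskij, and M.~Vetter. Microstructure noise in the continuous case: the pre-averaging approach. {\em Stoch. Proc. Applic.}, 119:2249--2276, 2009.
\bibitem{KB} T.~K. Kloster and F.~E. Benth. The fine structure of electricity price volatility. arXiv:2605.13320, 2026.
\bibitem{LM} J.~L. Lions and E.~Magenes. {\em Non-Homogeneous Boundary Value Problems and Applications, Vol.~I}. Springer, 1972.
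\bibitem{Ouhabaz} E.~M. Ouhabaz. {\em Analysis of Heat Equations on Domains}. Princeton University Press, 2005.
\bibitem{PR24} G.~Pasemann and M.~Rei{\ss}. Nonparametric diffusivity estimation for the stochastic heat equation from noisy observations. arXiv:2410.00677, 2024.
\bibitem{PR25} G.~Pasemann and M.~Rei{\ss}. Information bounds for inference in stochastic evolution equations observed under noise. arXiv:2505.14051, 2025.
\bibitem{PS} A.~Petersson and D.~Schroers. Nonparametric inference for noise covariance kernels in parabolic SPDEs using space-time infill-asymptotics. arXiv:2508.20947, 2025.
\bibitem{Rychkov} V.~S. Rychkov. On restrictions and extensions of the Besov and Triebel--Lizorkin spaces with respect to Lipschitz domains. {\em J. London Math. Soc.}, 60:237--257, 1999.
\bibitem{SKS} F.~Sigrist, H.~K\"unsch, and W.~Stahel. Stochastic partial differential equation based modelling of large space-time data sets. {\em J. R. Statist. Soc. B}, 77:3--33, 2015.
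\bibitem{Tsy} A.~B. Tsybakov. {\em Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{Wendland} H.~Wendland. {\em Scattered Data Approximation}. Cambridge University Press, 2005.
\bibitem{Zhang} L.~Zhang. Efficient estimation of stochastic volatility using noisy observations: a multi-scale approach. {\em Bernoulli}, 12:1019--1043, 2006.
\end{thebibliography}

\appendix
\section{Proofs}\label{sec:proofs}
\subsection{Proofs of Section \ref{sec:estimator}}
\begin{proof}[Proof of Lemma \ref{lem:space}]
Let $K$ have side $\ell\in\{2^{-L},\rho\}$, so that $h/\ell\le1/C_0$. For large $C_0$, the cells contained in $B_K$ cover the concentric ball of half the radius. On these cells, a polynomial $P$ satisfies $|OP-P|\le h\|\nabla P\|_{L^\infty(B_K)}$. Scaling and the equivalence of norms on polynomials give, for large $C_0$,
\[
\sum_{T\subset B_K}\|OP\|^2_{L^2(T)}\gtrsim\ell^d\|P\|^2_{L^\infty(K)}.
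\]
So $\pi_K$ is well defined, reproduces polynomials, and satisfies $\|\pi_Kf\|_{L^\infty(K)}\lesssim\ell^{-d/2}\|f\|_{L^2(B_K)}$. The balls have bounded overlap and lie in $\cD_{c_1\rho}$, which proves (i). The identities $\Pi=\Pi O=P_L\Pi$ hold by construction.

Extend $f$ to $\R^d$, and let $B^*$ be a ball of radius $\asymp\ell$ that contains $K\cup B_K$. The best approximation of $f$ on $B^*$ by a polynomial $P$ of degree less than $p$ has error $\lesssim\ell^p\|f\|_{H^p(B^*)}$ in $L^2$ (Bramble--Hilbert) and $\lesssim\ell^s\|f\|_{\cC^s}$ in $L^\infty$ (Whitney). Since $f-\pi_Kf=(f-P)-\pi_K(f-P)$,
\begin{equation}\label{eq:local}
\|f-\pi_Kf\|_{L^2(K)}\lesssim\ell^p\|f\|_{H^p(B^*)},\qquad\|f-\pi_Kf\|_{L^\infty(K)}\lesssim\ell^s\|f\|_{\cC^s}.
\end{equation}
Likewise $\|D_lf\|\lesssim2^{-lp}\|f\|_{H^p}$. For $2^{-l}\ge\rho$, these bounds give (ii) with $r=p$. For $2^{-l}<\rho$, the projection $D_l$ acts separately on each cube of side $\rho$ and annihilates $\Pi f$ on the boundary cubes. On the other cubes \eqref{eq:local} holds with $\ell=2^{-L}\le2^{-l}$, which again gives (ii) with $r=p$. Interpolation with $r=0$ gives the remaining orders.

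The boundary cubes have total volume $\lesssim\rho$. By \eqref{eq:hs} and \eqref{eq:local},
\[
\|(I-\Pi)Q\|_2^2\lesssim(2^{-2Ls}+\rho^{2s+1})\|Q\|^2_{\cL(H,\cC^s)}\lesssim2^{-2Ls}\|Q\|^2_{\cL(H,\cC^s)}.
\]
Now (iii) follows from $Q-\Pi Q\Pi^*=(I-\Pi)Q+\Pi((I-\Pi)Q)^*$.
\end{proof}

Let $\fm$ be the symmetric signed measure that is the sum over $j=1,\dots,2p$ of $c_j$ times the laws of $j+U$ and of $-j+U$. Since $|U|<1$, \eqref{eq:c} says that
\begin{equation}\label{eq:moments}
\fm(\{0\})=0,\qquad\int_{(0,\infty)}x^i\,\fm(\mathrm dx)=-\ind_{i=1}\quad(0\le i<2p).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:time}]
In the monomial basis, the map $P\mapsto\E[P(\cdot+U)]$ is triangular with unit diagonal, and its entries are bounded uniformly in $k$. Evaluation at $1,\dots,2p$ is a fixed invertible map. Hence the $c_j$ exist, are unique and are uniformly bounded. By \eqref{eq:moments} and symmetry, all moments of $\fm$ of order less than $2p$ vanish. The Fourier transform of $\fm$ is the left side of \eqref{eq:w} on the unit circle times the characteristic function of $U$. The left side of \eqref{eq:w} therefore has a zero of order at least $2p$ at $z=1$. Division by $(2-z-z^{-1})^p$ gives the $w_j$ as fixed linear functions of the $c_j$, and the quotient is invariant under $z\mapsto z^{-1}$.
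\end{proof}

We can write $Z_m=\delta^{-1/2}\int\Pi Y_{(m+y)k}\,\fa(\mathrm dy)$. Here $\fa$ is a finitely supported signed measure on $[0,p+1)$ of total variation $2^p$ that annihilates the polynomials of degree less than $p$. Comparing Fourier transforms, \eqref{eq:w} means that
\begin{equation}\label{eq:conv}
\sum_jw_j\iint g(j+y-y')\,\fa(\mathrm dy)\fa(\mathrm dy')=\int g\dd\fm\quad\text{for every function }g.
\end{equation}
For $0\le i<p$ let $\phi_i(x)=\int\ind_{x+y>0}(x+y)^i\,\fa(\mathrm dy)/i!$. These functions are uniformly bounded and supported in $[-p-1,0]$.

\begin{lemma}\label{lem:filter}
For $0\le i,i'<p$, we have $\sum_jw_j\int_\R\phi_i(x+j)\phi_{i'}(x)\dd x=\ind_{i=i'=0}$.
\end{lemma}
\begin{proof}
For $y_1,y_2\ge-p$, let
\[
g(y_1,y_2)=\frac1{i!\,i'!}\int_{-\min(y_1,y_2)}^{p}(x+y_1)^i(x+y_2)^{i'}\dd x.
\]
The left side of the claim is $\sum_jw_j\iint g(j+y,y')\,\fa(\mathrm dy)\fa(\mathrm dy')$. Replacing the lower limit in $g$ by $-y_1$ gives a polynomial of total degree at most $2p-1$. Each of its monomials has degree less than $p$ in one variable, so it is annihilated. The difference between $g$ and this polynomial is $C_{ii'}(y_1-y_2)_+^{i+i'+1}$, with $C_{00}=-1$. Now apply \eqref{eq:conv} and \eqref{eq:moments}.
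\end{proof}

\subsection{Key locality result}
The next lemma imposes no boundary condition on $f$.

\begin{lemma}\label{lem:interior}
Let $\lambda\ge1$ and $f\in H^{2p}$. For $0<t\le1$, both
\[
\|A^pS(t)f\|_{L^2(\cD_{1/\lambda})}\quad\text{and}\quad t^{-p}\Big\|S(t)f-\sum_{i<p}\frac{(-t\cA)^if}{i!}\Big\|_{L^2(\cD_{1/\lambda})}
\]
are $\lesssim\sum_{j=0}^{2p}\lambda^{2p-j}\|f\|_{H^j}$.
\end{lemma}
\begin{proof}
By density we may take $f\in C^\infty(\bar\cD)$. Put $u(t)=S(t)f$. For each $m\ge2$, the function $u-\sum_{i<m}(-t\cA)^if/i!$, extended by zero to $t<0$, is mapped by $\partial_t+\cA$ to a $C^{m-2}$ function. By interior parabolic regularity, $u$ is smooth on $[0,1]\times\cD$.

Choose a Lipschitz function $0\le\zeta\le1$ with compact support in $\cD$, with $\zeta=1$ on $\cD_{1/\lambda}$ and $|\nabla\zeta|\le2\lambda$. Set
\[
y_j=\lambda^{-2j}\|\zeta^j\nabla^ju\|^2,\qquad z_j=\lambda^{-2j}\|\zeta^{j+1}\nabla^ju\|^2\le y_j,
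\]
where $y_0=\|u\|^2$. A spatial derivative $g$ of $u$ of order $j\le2p$ satisfies $|\partial_tg-\nabla\cdot(\mathbf a\nabla g)|\lesssim\sum_{i\le j+1}|\nabla^iu|$. Multiply by $\zeta^{2j+2}g$ and integrate by parts. Ellipticity and Young's inequality give
\[
z_j'\le\lambda^2\Big(-c\,y_{j+1}+C\sum_{i\le j}y_i\Big)
\]
with constants $c,C>0$. Take $\vartheta=\min\{1/2,c/(2C+1)\}$ and $z=\sum_{j\le2p}\vartheta^jz_j$. Then
\[
z'\le\lambda^2\Big(-\sum_{i=1}^{2p}\vartheta^iy_i+2Cy_0\Big)\le\lambda^2\big(-z+(2C+1)y_0\big).
\]
Since $y_0\le M^2\|f\|^2$, we get $z(t)\lesssim z(0)+\|f\|^2$. As $A^pu=\cA^pu$ in $\cD$, the first bound follows. The second is Taylor's formula, because $\partial_t^iu=(-\cA)^iu$ on $[0,1]\times\cD$.
\end{proof}

We need a frequency decomposition that is unrelated to $A$. Let $\Lambda\ge1$ be the self-adjoint operator on $H$ with $\dom(\Lambda^{3p})=H^{3p}$ and $\|\Lambda^{3p}f\|=\|f\|_{H^{3p}}$. By interpolation \cite[Chapter 1]{LM} and extension, $\|\Lambda^rf\|\asymp\|f\|_{H^r}$ for $0\le r\le3p$. Let $J_a$ be the spectral projection of $\Lambda$ onto $[1,2^a]$, with $J_{-1}=0$. Then
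\begin{equation}\label{eq:bernstein}
\|J_af\|_{H^r}\lesssim2^{ar}\|f\|,\qquad\|(I-J_a)f\|\lesssim2^{-ar}\|f\|_{H^r}.
\end{equation}
Moreover,
\begin{equation}\label{eq:Qtail}
\|(I-J_a)Q\|_2\lesssim2^{-as}\qquad\text{for }Q\in\cQ(R).
\end{equation}
To see this, let $R_a$ denote extension followed by convolution at scale $2^{-a}$ with a smooth compactly supported kernel that reproduces polynomials of degree less than $p$. Then $\|(I-R_a)f\|_{L^\infty}\lesssim2^{-as}\|f\|_{\cC^s}$ and $\|R_af\|_{W^{p,\infty}}\lesssim2^{a(p-s)}\|f\|_{\cC^s}$. By \eqref{eq:hs}, $\|(I-R_a)Q\|_2\lesssim2^{-as}$ and $\|\Lambda^pR_aQ\|_2\lesssim2^{a(p-s)}$. These two bounds imply \eqref{eq:Qtail}.

From now on $\delta=k\Delta\le4^{-L}$. For $x\le\delta^{-1}-p-1$ define
\[
\kappa(x)=\int\ind_{x+y>0}\,\Pi S((x+y)\delta)\,\fa(\mathrm dy).
\]
The mild formulation gives
\begin{equation}\label{eq:Z}
Z_m=\delta^{-1/2}\kappa(m)X_0+\delta^{-1/2}\int_0^1\kappa(m-t/\delta)\dd W_t+Z^\xi_m,
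\end{equation}
where $Z_m^\xi$ is the filtered measurement error. The kernel $\kappa$ is bounded and vanishes for $x\le-p-1$. For $x>0$, the vanishing moments of $\fa$ give
\begin{equation}\label{eq:taylor}
\|\kappa(x)f\|\lesssim\delta^p\sup_{x\delta\le t\le1}\|\Pi A^pS(t)f\|.
\end{equation}
Since $\|A^pS(t)\|\lesssim t^{-p}$, it follows that
\begin{equation}\label{eq:decay}
\|\kappa(x)\|\lesssim(1+|x|)^{-p}.
\end{equation}

\begin{lemma}\label{lem:kernel}
Under Assumption \ref{ass:A} the following bounds hold.
\begin{enumerate}[label=(\roman*)]
\item If $4^a\delta\le1$, then with $\eta_a=(4^a\delta)^{p-2}+\delta^{s/2}$,
\[
\Big\|\kappa(x)J_a-\sum_{i<p}\phi_i(x)\Pi(-\delta\cA)^iJ_a\Big\|\lesssim\eta_a(1+|x|)^{-2}.
\]
\item For $r\in\{\sigma,\sigma-d/2\}$ and $l\le L$, $\|D_l\kappa(x)\|_{\cL(H^r,H)}\lesssim2^{-lr}(1+|x|)^{-2}$.
\item For $Q\in\cQ(R)$ and $m\in\cN_\delta$, the operator
\[
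\Phi_m(Q)=\sum_jw_j\int_{-\infty}^m\kappa(x+j)Q\kappa(x)^*\dd x
\]
satisfies $\|\Phi_m(Q)-\Pi Q\Pi^*\|_2\lesssim\delta^{s/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $\lambda=\max\{2^a,1/(c_1\rho)\}$. The choice of $\rho$ gives $\delta/\rho^2\le4\delta^{1/(2s+1)}$, and the choice of $p$ gives $p-2\ge s(2s+1)/2$. Hence $\delta\lambda^2\lesssim1$ and $(\delta\lambda^2)^{p-2}\lesssim\eta_a$. We apply Lemma \ref{lem:interior} with Lemma \ref{lem:space}(i) and \eqref{eq:bernstein}. For $-p-1\le x\le1$, the Taylor remainder bounds the left side by a constant times $(\delta\lambda^2)^p$. For $x>1$ all $\phi_i(x)$ vanish, and \eqref{eq:taylor} and \eqref{eq:decay} give the bound $\min(\delta\lambda^2,1/x)^p\le(\delta\lambda^2)^{p-2}x^{-2}$.

(ii) Let $\|f\|_{H^r}\le1$ and $f_a=(J_a-J_{a-1})f$, so that $\|f_a\|\lesssim2^{-ar}$. By \eqref{eq:decay}, the terms with $a>l$ contribute $\lesssim2^{-lr}(1+|x|)^{-2}$. For $a\le l$ we have $4^a\delta\le4^{a-l}$, so $\eta_a\le4^{(a-l)(p-2)}+2^{-ls}$. Lemma \ref{lem:space}(ii) gives
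\[
\|D_l\Pi(\delta\cA)^if_a\|\lesssim2^{-lp}\delta^i\|f_a\|_{H^{p+2i}}\lesssim2^{(a-l)p}\|f_a\|.
\]
As $2(p-2)\ge p$, part (i) shows that the terms with $a\le l$ contribute at most a constant times
\[
(1+|x|)^{-2}\sum_{a\le l}\big(2^{(a-l)p}+2^{-ls}\big)2^{-ar}\lesssim2^{-lr}(1+|x|)^{-2}.
\]
Here we used $0<r\le s<p$.

(iii) Write $Q=\sum_{a\ge0}Q^a$ with $Q^a=J_aQJ_a-J_{a-1}QJ_{a-1}$. Then $Q^a=J_aQ^aJ_a$, and $\|Q^a\|_2\lesssim2^{-as}$ by \eqref{eq:Qtail}. By \eqref{eq:decay}, the terms with $4^a\delta>1$ contribute $\lesssim\sum_{4^a\delta>1}2^{-as}\lesssim\delta^{s/2}$. For the other terms, replace $\kappa J_a$ on both sides of $Q^a$ by its expansion from (i). The error is $\lesssim\eta_a2^{-as}$, and these errors sum to $\lesssim\delta^{s/2}$. The $\phi_i$ vanish on $(0,\infty)$, so the remaining integral extends over $\R$. By Lemma \ref{lem:filter}, it equals $\Pi Q^a\Pi^*$ exactly.
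\end{proof}

\subsection{Proofs of the upper bounds and of Theorem \ref{thm:clt}}
Let $e\in\{d,d/2\}$, and put
\[
\mu_l(\delta)=2^{-2l\sigma}+\eps^2/\delta^2,\qquad V_l=\delta_l2^{le}\mu_l(\delta_l).
\]
The choice of $L$ gives $\eps^22^{L(2s+e+2)}\le1$. The choice of $\delta_l$ gives $\delta_l\le\Delta+\eps2^{l\sigma}$ and $\eps/\delta_l\lesssim2^{-l\sigma}+\eps4^L$. Since $e<2\sigma$ and $s\ge1$,
\begin{equation}\label{eq:sum1}
\sum_{l'\le l}2^{l'e}\mu_{l'}(\delta_l)\lesssim1+\eps^22^{L(e+4)}\lesssim1.
\end{equation}
Also $V_l\lesssim\Delta2^{l(e-2\sigma)}+\eps2^{l(e-\sigma)}+\eps^24^L2^{le}$. Summed over $l\le L$, the last term is $\lesssim2^{-2Ls}$. If $\sigma\le e$, the middle term sums to $\lesssim\omega_e^2$, because $2^{-Ls}\ge\omega_e$. Hence, for some $c>0$ and all $l_0\ge0$,
\begin{equation}\label{eq:sum2}
\sum_{l_0\le l\le L}V_l\lesssim(\Delta+\eps)2^{-cl_0}+b_e^2.
\end{equation}

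\begin{lemma}\label{lem:decomp}
Under Assumptions \ref{ass:A} and \ref{ass:Q}, $\hQ-Q=\cE+\cB+\cI$. Here $\cB$ is deterministic with $\|\cB\|_2\lesssim2^{-Ls}$, and $\E\|\cI\|_2^2\lesssim2^{-4Ls}$. The term $\cE=P_L\cE P_L$ is centred and is a function of $W$ and the errors only. For every Hilbert--Schmidt operator $G$,
\begin{equation}\label{eq:var}
\Var\langle G,D_l\cE D_{l'}\rangle_2\lesssim\delta\,\mu_l(\delta)\mu_{l'}(\delta)\|G\|_2^2,\qquad\delta=\delta_{\max(l,l')}.
\end{equation}
\end{lemma}
\begin{proof}
Mark by $^\circ$ the quantities obtained by deleting the first term of \eqref{eq:Z}. Put $\cE=\hQ^\circ-\E\hQ^\circ$, $\cB=\E\hQ^\circ-Q$ and $\cI=\hQ-\hQ^\circ$.

\emph{Bias.} The errors are independent in time. By \eqref{eq:conv} and \eqref{eq:moments},
\begin{equation}\label{eq:cancel}
\sum_jw_j\E[Z^\xi_{m+j}\otimes Z^\xi_m]=\delta^{-1}\tau^2\,\fm(\{0\})\,\Pi\,\E[\xi_0\otimes\xi_0]\,\Pi^*=0.
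\end{equation}
By It\^o's isometry, $\E RC^\circ_\delta$ is thus the average of the $\Phi_m(Q)$. Group the blocks $(l,l')$ according to the value of $\delta_{\max(l,l')}$. Each group defines an orthogonal projection in the Hilbert--Schmidt space, and the distinct values differ by factors of at least $2$. Lemma \ref{lem:kernel}(iii) and a geometric sum give $\|\E\hQ^\circ-\Pi Q\Pi^*\|_2^2\lesssim4^{-Ls}$. Lemma \ref{lem:space}(iii) then bounds $\cB$.

\emph{Variance.} Consider the Gaussian vector $(D_lZ_m^\circ)_m$ in the direct sum of copies of $H$. By Lemma \ref{lem:kernel}(ii), the cross-covariance of its stochastic integral parts at $m$ and $m'$ has norm
\[
\lesssim2^{-2l\sigma}\int_\R(1+|x|)^{-2}(1+|x+m-m'|)^{-2}\dd x,
\]
which is summable in $m-m'$. The pre-averaged errors are independent, and their covariances have norm $\lesssim\tau^2h^d/k=\eps^2/\delta$. By Schur's test, the covariance operator of $(D_lZ_m^\circ)_m$ has norm $\lesssim\mu_l(\delta)$.

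If $\mathsf U=F_1\zeta$ and $\mathsf V=F_2\zeta$ for a standard normal vector $\zeta$, then
\begin{equation}\label{eq:bilinear}
\Var\langle\mathsf U,\mathbf G\mathsf V\rangle\le2\|F_1^*\mathbf GF_2\|_2^2\le2\|\mathrm{Cov}(\mathsf U)\|\,\|\mathrm{Cov}(\mathsf V)\|\,\|\mathbf G\|_2^2.
\end{equation}
The variable $\langle G,D_lRC_\delta^\circ D_{l'}\rangle_2$ has this form. Its matrix $\mathbf G$ is banded, with blocks $w_jG/|\cN_\delta|$. Since $|\cN_\delta|\asymp1/\delta$, we have $\|\mathbf G\|_2^2\lesssim\delta\|G\|_2^2$ and $\|\mathbf G\|\lesssim\delta\|G\|$. This proves \eqref{eq:var}.

\emph{Initial value.} Only indices $m\ge\delta^{-1/2}$ occur in $RC_\delta$. By \eqref{eq:decay} and $p-1\ge3s$, the first term of \eqref{eq:Z} has norm $\lesssim\delta^{(p-1)/2}\|X_0\|\le2^{-3Ls}\|X_0\|$. For the window $\delta_l$, Gaussianity and \eqref{eq:sum1} give
\[
(\E\|P_lZ_m^\circ\|^4)^{1/2}\lesssim\sum_{l'\le l}2^{l'd}\mu_{l'}(\delta_l)\lesssim2^{Ld/2}\le2^{Ls}.
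\]
By H\"older's inequality, $(\E\|\cI\|_2^2)^{1/2}\lesssim(L+1)2^{-5Ls/2}\lesssim2^{-2Ls}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The blocks $D_l\cE D_{l'}$ lie in mutually orthogonal spaces of dimension $\lesssim2^{(l+l')d}$. By \eqref{eq:var}, \eqref{eq:sum1} and \eqref{eq:sum2} with $e=d$, we get $\E\|\cE\|_2^2\lesssim\sum_lV_l\lesssim r_d^2$. The terms $\cB$ and $\cI$ contribute $\lesssim b_d^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix $(l,l')$. Put $\delta=\delta_{\max(l,l')}$, $\theta=2^{ld}\mu_l(\delta)$ and $\theta'=2^{l'd}\mu_{l'}(\delta)$. Call a term \emph{small} if its mean square Hilbert--Schmidt norm is $\lesssim\delta\theta\theta'$. By orthogonality, \eqref{eq:sum1} and \eqref{eq:sum2}, the small terms of all blocks contribute $\lesssim r_d^2$ to the risk.

In \eqref{eq:Z}, $\mathrm dW_t$ is now replaced by $B_t\dd\mathcal W_t+F_t\dd t$. By Lemma \ref{lem:kernel}(ii) and the rank of $D_l$,
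\begin{equation}\label{eq:kB}
\|D_l\kappa(x)B\|_2\lesssim\theta^{1/2}(1+|x|)^{-2}\|B\|_{\cL(H,H^\sigma)}
\end{equation}
for every operator $B$. Polar decomposition gives $\|B_t\|_{\cL(H,H^\sigma)}\le R$. Let
\[
\mathsf M_m(t)=\delta^{-1/2}\int_0^tD_l\kappa(m-t'/\delta)B_{t'}\dd\mathcal W_{t'},
\]
and define $\mathsf M'_m$ in the same way with $l'$. By the Burkholder--Davis--Gundy inequality, $\mathsf M_m(t)$ has $L^4(\Omega,H)$ norm $\lesssim\theta^{1/2}$. So has $D_lZ^\xi_m$. By Lemma \ref{lem:kernel}(ii) with $r=\sigma-d/2$, the drift part of $D_lZ_m$ has $L^4(\Omega,H)$ norm $\lesssim(\delta\theta)^{1/2}$. The same bounds hold for $l'$. Therefore the initial value can be removed as in Lemma \ref{lem:decomp}, and every product with a drift factor is small.

Next collect, for each $m$, the remaining products that contain an error factor. Conditionally on the SPDE, these summands are centred by \eqref{eq:cancel}. They are conditionally independent when their indices differ by more than $3p$. Their average is thus small.

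Apply It\^o's product rule to $\mathsf M_{m+j}\otimes\mathsf M_m'$. By It\^o's isometry, \eqref{eq:kB} and Minkowski's inequality,
\[
\E\Big\|\sum_m\int_0^1\mathrm d\mathsf M_{m+j}\otimes\mathsf M'_m\Big\|_2^2\lesssim\frac{\theta\theta'}\delta\int_0^1\Big(\sum_m(1+|m+j-t/\delta|)^{-2}\Big)^2\dd t\lesssim\frac{\theta\theta'}\delta.
\]
After division by $|\cN_\delta|$ this term is small, and so is its mirror image. What remains is the average over $m$ of the brackets
\[
\sum_jw_j\int_{-p-1}^mD_l\kappa(x+j)Q_{(m-x)\delta}\,\kappa(x)^*D_{l'}\dd x.
\]
Write $Q_t-Q_{t'}=(B_t-B_{t'})B_t^*+B_{t'}(B_t-B_{t'})^*$. By \eqref{eq:kB} and the hypothesis on $B$, replacing $Q_{(m-x)\delta}$ by $Q_{m\delta}$ causes a small error. This leaves the average of $D_l\Phi_m(Q_{m\delta})D_{l'}$. By Lemma \ref{lem:kernel}(iii) and the grouping used in Lemma \ref{lem:decomp}, replacing $\Phi_m(Q_{m\delta})$ by $\Pi Q_{m\delta}\Pi^*$ costs $\lesssim2^{-Ls}$ in norm over all blocks together.

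Finally, $\|D_l\Pi B\|_2\lesssim\theta^{1/2}\|B\|_{\cL(H,H^\sigma)}$ by Lemma \ref{lem:space}(ii). The intervals $[m\delta,(m+1)\delta)$, $m\in\cN_\delta$, cover $[0,1]$ up to a set of measure $\lesssim\sqrt\delta$. So replacing the average of the $Q_{m\delta}$ by $\int_0^1Q_t\dd t$ causes a small error. Lemma \ref{lem:space}(iii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
(A) The statistic $\hQ^W$ corresponds to the kernel $\phi_0(x)\Pi$ in place of $\kappa(x)$. Lemma \ref{lem:filter} and \eqref{eq:cancel} give $\E\hQ^W=\Pi Q\Pi^*$. By Lemma \ref{lem:space}(ii), $\cE^W=\hQ^W-\E\hQ^W$ also satisfies \eqref{eq:var}. Both biases and $\cI$ are $O(b_d)=o(\sqrt v)$ in mean square. By \eqref{eq:sum2},
\begin{equation}\label{eq:tail}
\E\|\cE-P_{l_0}\cE P_{l_0}\|_2^2+\E\|\cE^W-P_{l_0}\cE^WP_{l_0}\|_2^2\lesssim v2^{-cl_0}+b_d^2.
\end{equation}
It remains to treat each fixed block $(l,l')$. Its window satisfies $\delta=O(v)$, and $\mu_l(\delta),\mu_{l'}(\delta)\lesssim1$ by \eqref{eq:sum1}. Lemma \ref{lem:kernel}(i), \eqref{eq:bernstein} and \eqref{eq:decay} give
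\[
(1+|x|)^2\|\kappa(x)-\phi_0(x)\Pi\|_{\cL(H^\sigma,H)}\lesssim\sum_{a\ge0}2^{-a\sigma}\min(1,4^a\delta+\delta^{s/2})\longrightarrow0.
\]
By Schur's test, the covariance operator of $(Z_m^\circ-Z_m^W)_m$ tends to zero in norm. Write
\[
Z^\circ_{m+j}\otimes Z^\circ_m-Z^W_{m+j}\otimes Z^W_m=(Z^\circ_{m+j}-Z^W_{m+j})\otimes Z^\circ_m+Z^W_{m+j}\otimes(Z^\circ_m-Z^W_m).
\]
Now \eqref{eq:bilinear} gives $\E\|D_l(\cE-\cE^W)D_{l'}\|_2^2=o(v)$. All bounds are uniform, which proves (A).

(B) It suffices to consider $v^{-1/2}\cE^W$. Its second moment is bounded, and the finite-rank projections $P_{l_0}$ do not depend on the design. So \eqref{eq:tail} gives tightness. For $G=P_{l_0}GP_{l_0}$, the variable $v^{-1/2}\langle G,\cE^W\rangle_2$ is a centred Gaussian quadratic form. It can be written as $\sum_i\lambda_i(\zeta_i^2-1)$ with independent standard normal $\zeta_i$. The bounds on $\mathbf G$ after \eqref{eq:bilinear} give $\sum_i\lambda_i^2=O(1)$ and $\max_i|\lambda_i|=O(\sqrt v)$. By Lyapunov's theorem, each limit law of this variable is centred normal. Such $G$ are dense, so each limit law of $v^{-1/2}\cE^W$ is centred Gaussian.

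Let $Q\ne0$. Choose $l$ and a unit vector $g=D_lg$ with $\langle Qg,g\rangle>0$. The sequence $\langle Z_m^W,g\rangle$ for the window $\delta_l$ is stationary, Gaussian and $p$-dependent, with bounded variance. Let $f$ and $\hat w$ be the Fourier series of its autocovariances and of $(w_j)$. By Isserlis' formula, $\langle\hQ^Wg,g\rangle$ has mean and variance
\[
\frac1{2\pi}\int_{-\pi}^\pi\hat wf\qquad\text{and}\qquad\frac2{|\cN_{\delta_l}|}\Big(\frac1{2\pi}\int_{-\pi}^\pi\hat w^2f^2+O(\delta_l)\Big).
\]
The mean tends to $\langle Qg,g\rangle$. By Jensen's inequality, the variance is eventually at least a positive multiple of $\delta_l$. Finally $\delta_l\gtrsim v$, because $4^{-L}\ge\eps^{4/(2s+d+2)}\ge\eps$.

(C) For fixed $l$ we eventually have $\delta_l=\Delta$. Since $\eps/\Delta\to0$, \eqref{eq:cancel} and \eqref{eq:bilinear} show that the errors contribute $o(\sqrt\Delta)$ to each fixed block. Put $\zeta_m=\Delta^{-1/2}\Pi(W_{(m+1)\Delta}-W_{m\Delta})$. These are independent with covariance $\Pi Q\Pi^*\to Q$. Without errors, summation by parts gives
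\[
RC_\Delta^W=\sum_j\frac{\tilde w_j}{|\cN_\Delta|}\sum_{m\in\cN_\Delta}\zeta_{m+j}\otimes\zeta_m+O_{L^2}(\Delta),
\]
and $\Delta|\cN_\Delta|\to1$. After normalization, lag $0$ has limit covariance $\tilde w_0^2\Gamma$, and the lags $\pm j$ together have limit covariance $2\tilde w_j^2\Gamma$. Different values of $|j|$ are uncorrelated. Hence every limit law in (B) has covariance $\varsigma\Gamma$.
\end{proof}

\subsection{Proofs of the upper bounds of Section \ref{sec:tests}}
\begin{proof}[Proof of Corollary \ref{cor:exact}]
Let $(A,X_0)$ vary arbitrarily along the sequence. By Theorem \ref{thm:clt}, under $H_0$ every subsequence has a further subsequence along which $v^{-1/2}\|\hQ-Q_0\|_2$ and $v^{-1/2}\|\hQ^W-Q_0\|_2$ have the same limit law. This is the law of the norm of a nonzero centred Gaussian element, which has no atoms. Both distribution functions therefore converge uniformly to the same continuous function, and the rejection probability tends to $\alpha$. The claim on the power follows from $q_{1-\alpha}=O(\sqrt v)$ and Theorem \ref{thm:upper}.
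\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}(A)]
Write $r=r_{d/2}$ and $G=Q-Q_0$. The proof of Lemma \ref{lem:decomp} applies to each half of the sample. For the second half the initial value is $X_{n_0\Delta}$, which has a bounded fourth moment. Thus
\[
\hQ_i-Q_0=G+\cB_i+\cE_i+\cI_i,\qquad i=1,2,
\]
and $\cE_1,\cE_2$ are independent and identically distributed. By \eqref{eq:var}, the covariance operator of $D_l\cE_iD_{l'}$ has Hilbert--Schmidt norm $\lesssim\delta\mu_l(\delta)\mu_{l'}(\delta)2^{(l+l')d/2}$. This norm equals the $L^2(\Omega)$ norm of $\langle D_l\cE_1D_{l'},D_l\cE_2D_{l'}\rangle_2$. Summing over the blocks with \eqref{eq:sum1} and \eqref{eq:sum2} for $e=d/2$ gives
\[
(\E\langle\cE_1,\cE_2\rangle_2^2)^{1/2}\lesssim r^2.
\]
The left side is the Hilbert--Schmidt norm of $\mathrm{Cov}(\cE_i)$. Hence $\E\langle G',\cE_i\rangle_2^2\lesssim r^2\|G'\|_2^2$ for every deterministic $G'$. Also $\E\|\cE_i\|_2^2\lesssim2^{Ld}r^2$, so
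\[
\E|\langle\cE_i,\cI_{i'}\rangle_2|\lesssim2^{Ld/2-2Ls}r\le2^{-Ls}r\lesssim r^2.
\]
The remaining terms are bounded by the Cauchy--Schwarz inequality. Altogether,
\[
\E\big|\mathsf T-\|G\|_2^2\big|\le C(r\|G\|_2+r^2).
\]
By Markov's inequality, $C_\alpha=C/\alpha$ gives level at most $\alpha$. If $\|G\|_2\ge C_\alpha'r$ with $C'_\alpha$ large, then $\mathsf T\ge\|G\|_2^2/2>C_\alpha r^2$ with probability at least $1-\alpha$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:lower} and Theorem \ref{thm:test}(B)}
Constants may now depend on $Q_0$. Since $\Delta^{s/2}\le\sqrt\Delta$, it suffices to obtain separately each of the terms $\sqrt\Delta$, $\sqrt\eps$, $\omega_d$, $\eps^{2s/(2s+e+2)}$ and, in cases (I) and (II), $h^s$. The term $\omega_d$ is needed for estimation only.

\emph{Step 1: reduction to a Gaussian shift.}
Choose $0\ne u\in C_c^\infty(\cD)$ with $\|Q_0^{-1/2}u\|^2\le1/2$. Then $Q_*=Q_0-u\otimes u\ge Q_0/2$. By the closed graph theorem, $\|Q_*^{-1/2}g\|\lesssim\|g\|_{H^\sigma}$ for $g\in H^\sigma$. Define
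\[
Q_f=(u+f)\otimes(u+f)+Q_*.
\]
The factorization of $Q_f$ through the map $(y,g)\mapsto y(u+f)+Q_*^{1/2}g$ on $\R\oplus H$ shows that $\|Q_f^{1/2}\|_{\cL(H,H^\sigma)}\le R/2+\|f\|_{H^\sigma}$. Hence, if $\|f\|_{H^\sigma}+\|f\|_{\cC^s}$ is below a small constant, then $Q_f\in\cQ(R)$ and $\|f\|\le\|u\|/2$. Call such $f$ \emph{admissible}. For admissible $f,f'$ we have $Q_f-Q_{f'}=(f-f')\otimes g+g\otimes(f-f')$ with $g=u+(f+f')/2$. Therefore
\begin{equation}\label{eq:sep}
\|Q_f-Q_{f'}\|_2\gtrsim\|f-f'\|.
\end{equation}

Realize $W=(u+f)\beta+W^*$, where $\beta$ is a real Brownian motion and $W^*$ is an independent $Q_*$-Wiener process. Except in Step 2, we reveal $\beta$ to the statistician, which can only make the problem easier. Given $\beta$, the data are Gaussian. Their covariance does not depend on $f$, and their mean is shifted by $(O\Xi_{i\Delta}f)_i$, where
\[
\Xi_tf=\int_0^tS(t-t')f\dd\beta_{t'}.
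\]
Let $\mathsf I(f)$ be the squared Cameron--Martin norm of this shift. It is a quadratic form in $f$ that depends on $\beta$. The Kullback--Leibler divergence between the laws of $(\beta,Y)$ under $f$ and $f'$ is $\E[\mathsf I(f-f')]/2$.

The norm $\mathsf I(f)$ is the least energy of a shift of $(W^*,\xi)$ that produces the given shift of the data. So if $O\Xi_{i\Delta}f=O\int_0^{i\Delta}S(i\Delta-t)g_t\dd t+Oy_i$ for all $i$, then
\begin{equation}\label{eq:CM}
\mathsf I(f)\lesssim\int_0^1\|g_t\|_{H^\sigma}^2\dd t+\frac\Delta{\eps^2}\sum_{i=0}^n\|y_i\|^2.
\end{equation}
The last term is omitted if all $y_i$ vanish.

We use two standard facts \cite[Chapter 2]{Tsy}. First, an admissible $f$ whose law has small enough divergence from that of $f=0$ gives the lower bound $\|f\|$, for estimation and for testing. Second, let $f_1,\dots,f_m$ be orthogonal with $\E[\mathsf I(f_j)]\le1/4$, and let all sums $\sum_j\pm f_j$ be admissible. Then Assouad's lemma and \eqref{eq:sep} show that the maximal mean square error is $\gtrsim\sum_j\|f_j\|^2$. Below, $c>0$ is a small constant, which depends on $\alpha$ in the testing problem.

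For $1/\delta\in\mathbb N$, let $\beta^\delta$ be the linear interpolation of $\beta$ with step $\delta$, and put $\tilde\beta=\beta-\beta^\delta$. These two processes are independent. Moreover $\E\int_0^1|\dot\beta_t^\delta|^2\dd t=1/\delta$ and $\E\tilde\beta_t^2\le\delta$.

\emph{Step 2: the term $\sqrt\Delta$.}
Take $f=\theta u$ with $\theta=c\sqrt\Delta$, and take $\delta=\Delta$. Put
\[
\gamma=(1+\theta)\beta^\Delta,\qquad\widetilde W_t=W_t^*-\theta Au\int_0^t\tilde\beta_{t'}\dd t'.
\]
At each observation time $t$ we have $\tilde\beta_t=0$, and integration by parts gives
\[
X_t=u\gamma_t-\int_0^tS(t-t')Au\,(\gamma_{t'}+\tilde\beta_{t'})\dd t'+\int_0^tS(t-t')\dd\widetilde W_{t'}.
\]
Thus the data are a function of $(\gamma,\tilde\beta,\widetilde W,\xi)$, and this function does not involve $\theta$. The $n$ increments of $\gamma$ contribute $\lesssim n\theta^2$ to the divergence from $\theta=0$. Given $\tilde\beta$, the drift of $\widetilde W$ contributes $\lesssim\theta^2\|Au\|^2_{H^\sigma}$ on average. The total is $\lesssim c^2$.

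\emph{Step 3: the terms $\sqrt\eps$ and $\omega_d$.}
Let $\eps>0$ in this step and the next. In \eqref{eq:CM} take $g_t=f\dot\beta_t^\delta$ and $y_i=\int_0^1\chi_i\dd\tilde\beta$, where $\chi_i(t)=\ind_{t<i\Delta}S(i\Delta-t)f$. Then $y_i=\int_0^1(\chi_i-\bar\chi_i)\dd\beta$, where $\bar\chi_i$ is the average of $\chi_i$ over the intervals of the $\delta$-grid. By Assumption \ref{ass:A}(C), $\|\chi_i-\bar\chi_i\|\lesssim\|f\|/(1+j)$ on the $j$th interval before the one that contains $i\Delta$, for all $j\ge0$. So $\E\|y_i\|^2\lesssim\delta\|f\|^2$, and
\begin{equation}\label{eq:info}
\E[\mathsf I(f)]\lesssim\delta^{-1}\|f\|^2_{H^\sigma}+\delta\eps^{-2}\|f\|^2.
\end{equation}
By rounding, this holds for all $\delta\in(0,1]$. The choice $f=c\sqrt\eps\,u$ and $\delta=\eps$ gives the term $\sqrt\eps$.

Now let $\sigma\le d$. Take compactly supported orthonormal wavelets $\psi_{lj}$ of regularity greater than $s$. From some fixed level $l_0$ on, $\asymp2^{ld}$ wavelets of level $l$ are supported in $\cD$. For these, put
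\[
f_{lj}=c\sqrt\eps\,2^{-l\sigma/2}\psi_{lj},\qquad2^{l_0}\le2^l\le\eps^{-1/(2s+d-\sigma)}.
\]
Since $s\ge\sigma$, we may take $\delta=\eps2^{l\sigma}\le1$ in \eqref{eq:info}. This gives $\E[\mathsf I(f_{lj})]\lesssim c^2$. By the wavelet characterization of Besov norms, every signed sum $f$ satisfies
\[
\|f\|_{\cC^s}^2\lesssim c^2\eps\max_l2^{l(2s+d-\sigma)}\le c^2,\qquad\|f\|_{H^\sigma}^2\lesssim c^2\eps\sum_l2^{l(d+\sigma)}\lesssim c^2.
\]
It is therefore admissible. The maximal risk is $\gtrsim\eps\sum_l2^{l(d-\sigma)}\asymp\omega_d^2$.

\emph{Step 4: the term $\eps^{2s/(2s+e+2)}$.}
Put $\lambda=\eps^{-2/(2s+e+2)}$ and $\eta=c\lambda^{-s-d/2}$. Fix $\psi\in C_c^\infty(\R^d)$ of unit $L^2$ norm. Choose $m\asymp\lambda^d$ functions $\psi_j=\lambda^{d/2}\psi(\lambda(\cdot-x_j))$ with disjoint supports in $\cD$, and put
\[
f_j=\eta\lambda^{-2}A\psi_j,\qquad F\theta=\sum_{j=1}^m\theta_jf_j\quad(\theta\in\R^m).
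\]
The $f_j$ have disjoint supports. As $\lambda$ is large, ellipticity gives $\langle A\psi_j,\psi_j\rangle\gtrsim\lambda^2$, so $\|f_j\|\asymp\eta$. For $\theta\in\{\pm1\}^m$ we have $\|F\theta\|\asymp c\lambda^{-s}$ and $\|F\theta\|_{W^{i,\infty}}\lesssim c\lambda^{i-s}$ for $i\le p$. By interpolation, $F\theta$ is admissible.

We have $\|F\|\lesssim\eta$, and $F=A\widetilde F$ with $\|\widetilde F\|\lesssim\eta\lambda^{-2}$. Analyticity gives
\[
\|S(t)F\|+t\|AS(t)F\|\lesssim\eta\min\{1,(\lambda^2t)^{-1}\}.
\]
Integration by parts yields
\[
\Xi_tF=S(t)F\beta_t+\int_0^tAS(t')F\,(\beta_t-\beta_{t-t'})\dd t'.
\]
By Minkowski's inequality,
\[
(\E\|\Xi_tF\|^2)^{1/2}\lesssim\frac\eta\lambda+\eta\int_0^\infty y^{-1/2}\min\{1,(\lambda^2y)^{-1}\}\dd y\lesssim\frac\eta\lambda.
\]
Write $\mathsf I(F\theta)=\theta^\top\mathsf G\theta$ with a symmetric matrix $\mathsf G$. Then \eqref{eq:CM} with $g=0$ gives
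\[
\E\|\mathsf G\|\lesssim\eta^2/(\eps\lambda)^2=c^2\lambda^{e-d}.
\]
For $e=d$, Assouad's lemma gives a maximal risk $\gtrsim\lambda^{-2s}$.

For $e=d/2$, let $\theta,\theta'$ be independent and uniform on $\{\pm1\}^m$. Given $\beta$, the $\chi^2$-divergence of the mixture over $\theta$ from the null law satisfies
\[
1+\chi^2=\E_{\theta,\theta'}\exp(\theta^\top\mathsf G\theta')\le\E_\theta\exp(|\mathsf G\theta|^2/2)\le\exp(m\|\mathsf G\|^2/2).
\]
So the conditional total variation distance is at most $\sqrt m\|\mathsf G\|$. Its expectation is $\lesssim c^2$, hence at most $\alpha$ for small $c$. By \eqref{eq:sep}, all alternatives in the mixture are at distance $\gtrsim c\lambda^{-s}$ from $Q_0$.

\emph{Step 5: the term $h^s$.}
In case (I), let $\ell\asymp h$ be the side of the cells and put
\[
f(x)=ch^s\sin(2\pi x_1/\ell)\prod_{j=2}^d\sin(\pi x_j).
\]
This is an admissible eigenfunction of $A$ with $Of=0$ and $\|f\|\asymp ch^s$. Thus $O\Xi_tf=0$ for all $t$, and $\mathsf I(f)=0$.

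In case (II), let $x_T$ be the centre of a ball of radius $h/M$ in the cell $T$. Let $\psi\neq0$ be smooth, with mean zero and compact support in the open unit ball. Put
\[
f=ch^s\sum_T\psi(M(\cdot-x_T)/h).
\]
Then $f$ is admissible, $Of=0$ and $\|f\|\asymp ch^s$. Moreover,
\[
\Xi_tf=f\tilde\beta_t+\int_0^tS(t-t')\big(f\dot\beta^\delta_{t'}-Af\,\tilde\beta_{t'}\big)\dd t',
\]
and $O$ annihilates the first term. With $\delta\asymp h^2$, \eqref{eq:CM} gives
\[
\E[\mathsf I(f)]\lesssim\delta^{-1}\|f\|^2_{H^\sigma}+\delta\|f\|^2_{H^{\sigma+2}}\lesssim c^2h^{2(s-\sigma-1)}\le c^2.
\]
This completes the proofs of both lower bounds. \qed

\end{document}
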